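# Optimal Finite-Time Form of the Time–Energy and Time–Entropy Uncertainty Relations under Steepest-Entropy-Ascent Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

In unitary dynamics, the Mandelstam–Tamm relation $\tau_F\Delta_H\ge\hbar/2$ bounds lifetimes because the energy uncertainty $\Delta_H$ is conserved. Beretta's extension to steepest-entropy-ascent dynamics, $(2\tau_F\Delta_H/\hbar)^2+(\tau_F\Delta_S/k_{\rm B}\tau)^2\ge1$, involves the entropy uncertainty $\Delta_S$, which is not conserved, and so it constrains only one instant. Here we derive a finite-time relation of which Beretta's is the short-time limit. Its dissipative term is an explicit function of the initial $\Delta_S$ and of the number of levels $N$, and it is attained over an explicit time interval. The shortest dissipative lifetime turns out to grow only as $\tau\ln\ln(k_{\rm B}/\Delta_S)$ when $\Delta_S\to0$. The key step is a sharp inequality for the first four moments of the entropy operator, which also gives a sharp continuity bound for $\Delta_S$. In the opposite direction, we prove that every full-rank state, whether or not it commutes with the Hamiltonian, relaxes exponentially to the Gibbs state with optimal constants. This gives a matching upper bound on lifetimes.

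## 1. Introduction

An uncertainty relation is most useful when it estimates the lifetime of a state without requiring the solution of the equation of motion. The Mandelstam–Tamm relation [1] does so. It bounds the characteristic time $\tau_F=\Delta_F/|{\rm d}\langle F\rangle/{\rm d}t|$ of every observable by a constant of the motion, and can therefore be integrated in terms of the initial state alone [2,3].

For the steepest-entropy-ascent (SEA) master equation [4–6] with dissipation time $\tau$, Beretta [7] obtained the time–energy and time–entropy relation

$$\left(\frac{2\tau_F\Delta_H}{\hbar}\right)^2+\left(\frac{\tau_F\Delta_S}{\tau}\right)^2\ge1\,,\tag{1}$$

and read it as associating long lifetimes with small entropy uncertainty. (From here on, entropy is measured in units of $k_{\rm B}$.) However, $\Delta_S$ can grow by an arbitrarily large factor along a trajectory, so Relation (1) does not say how long a given state lasts.

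The instantaneous problem is by now well understood. For arbitrary dynamics, the best observable-independent bound on $1/\tau_F$ is the square root of the Fisher information [8–10]. Observable-dependent refinements follow from separating coherent and incoherent motion [10] and from optimizing over metrics [11], and fluctuations obey similar bounds [12]. The integrated versions [10,13,14] involve the speed at all intermediate times, which in SEA dynamics is the unknown. Static information on $\Delta_S$ is also available. Reeb and Wolf [15] found its maximum at given dimension, and Boes, Ng and Wilming [16] proved a Hölder continuity bound. As we show in Section 5, these results lead to lifetime bounds that remain finite as $\Delta_S\to0$.

Our objective is to find the exact counterpart of the integrated Mandelstam–Tamm bound. For an $N$-level system and $t$ up to an explicit time $t_*$, we obtain in Section 5

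$$\alpha_F^2(t)\le\left(\frac{\overline Q_H\,t}{\hbar}\right)^2+\left[\Phi\big(x_0e^{-t/\tau}\big)-\Phi(x_0)\right]^2,\qquad \Phi(x)=\arctan\sqrt{(N-1)e^{-x}}\,,\tag{2}$$

together with a continuation to later times. Here $\alpha_F$ measures the finite change of $\langle F\rangle$ against its uncertainty, $\overline Q_H$ is at most the largest energy uncertainty on $[0,t]$, and $x_0$ is fixed by $N$ and the initial $\Delta_S$. Relation (1) follows in the limit $t\to0$, and the dissipative term in (2) cannot be lowered.

The next section states our assumptions and closes with the plan of the paper.

## 2. Assumed Structure of the Master Equation

Let the Hilbert space be finite-dimensional. For hermitian $F$ and $G$ we write

$$\langle F\rangle={\rm Tr}(\rho F),\quad \Delta F=F-\langle F\rangle I,\quad \sigma_{FG}=\tfrac12\langle\{\Delta F,\Delta G\}\rangle,\quad \Delta_F=\sqrt{\sigma_{FF}}\,.$$

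The entropy operator $S$ equals $-\ln\rho$ on the range of $\rho$ and zero on its kernel. As in Reference [7], we consider

$$\frac{{\rm d}\rho}{{\rm d}t}=-\frac i\hbar[H,\rho]+\frac1{2\tau}\{\Delta M,\rho\}\,.\tag{3}$$

The Hamiltonian $H$ and the time $\tau>0$ are constant. The hermitian "nonequilibrium Massieu operator" $M$ may depend nonlinearly on $\rho$, and is continuous along the trajectory. Equation (3) then preserves the rank of $\rho$. We let $N\ge2$ be any integer not smaller than this rank, and set $n=N-1$.

Until Section 6 we need at most two properties of $M$,

$$\text{(a)}\quad\Delta_M\le\Delta_S\,,\qquad\qquad\text{(b)}\quad{\rm Tr}(M[H,\rho])=0\,.\tag{4}$$

Both hold for SEA dynamics. They survive multiplication of $M$ by a factor between 0 and 1, so a state-dependent dissipation time bounded below by $\tau$ is also covered. We never assume that $\rho$ commutes with $H$.

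Section 3 collects the geometric inequalities we need, and Section 4 determines how fast $\Delta_S$ can change. Section 5 derives the finite-time relations and the shortest lifetimes. Section 6 specializes to SEA dynamics and bounds lifetimes from above. Section 7 gives exact solutions that attain the bounds. The two appendices prove the moment inequality and the comparison principle on which the results rest.

## 3. General Uncertainty Relations over a Finite Time Interval

The Bures angle $\mathcal A(\rho,\rho')=\arccos{\rm Tr}|\sqrt\rho\sqrt{\rho'}|$ is a unitarily invariant distance, equal to the smallest angle between purifications of the two states. We use the standard facts [3,8,10,13] that if ${\rm d}\rho/{\rm d}t=\frac12\{L,\rho\}$ with $L$ hermitian, then

$$\frac1{\tau_F}\le\Delta_L\,,\qquad \mathcal A(\rho(0),\rho(t))\le\frac12\int_0^t\Delta_L\,{\rm d}t'\,.\tag{5}$$

The first inequality is an equality when $F$ coincides with $L$ at the given instant.

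In an eigenbasis of $\rho$, with eigenvalues $p_j$, define $(L_H)_{jk}=i(p_j-p_k)H_{jk}/(p_j+p_k)$, with value zero when $p_j+p_k=0$. Then $-i[H,\rho]=\{L_H,\rho\}$ and

$$Q_H^2\equiv\langle L_H^2\rangle=\frac12\sum_{jk}\frac{(p_j-p_k)^2}{p_j+p_k}|H_{jk}|^2\le\Delta_H^2\,.\tag{6}$$

For Equation (3) we have $L=2L_H/\hbar+\Delta M/\tau$, and condition (4b) says that the two terms have zero covariance. Hence

$$\frac1{\tau_F^2}\le\Delta_L^2=\left(\frac{2Q_H}\hbar\right)^2+\left(\frac{\Delta_M}\tau\right)^2.\tag{7}$$

This is the known Fisher-information bound [10], written for Equation (3).

To pass to finite times, let $U_t=e^{-iHt/\hbar}$ and $\tilde\rho(t)=U_t^\dagger\rho(t)U_t$. The operator $\tilde\rho$ obeys Equation (3) without the commutator and with $M$ conjugated by $U_t$. In the spirit of References [10,14], we measure the effect of dissipation by the departure from the unitary orbit. By (5),

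$$\mathcal A_D(t)\equiv\mathcal A\big(\rho(t),U_t\rho(0)U_t^\dagger\big)=\mathcal A(\tilde\rho(t),\rho(0))\le\ell(t)\equiv\int_0^t\frac{\Delta_M}{2\tau}\,{\rm d}t'\,.\tag{8}$$

Since $Q_H$ is constant on the unitary orbit, the triangle inequality gives

$$\mathcal A(\rho(0),\rho(t))\le Q_H(0)\,t/\hbar+\ell(t)\,.\tag{9}$$

Under condition (4b) the two contributions also add in quadrature,

$$\mathcal A^2(\rho(0),\rho(t))\le(\overline Q_H\,t/\hbar)^2+\ell^2(t)\,,\qquad\overline Q_H=\max_{[0,t]}Q_H\,.\tag{10}$$

If $\ell(t)=0$, this follows from (9). Otherwise, set $g(v)=t\,\ell(v)/\ell(t)$ and join $\rho(0)$ to $\rho(t)$ by the path $U_{g(v)-v}\,\rho(v)\,U^\dagger_{g(v)-v}$, $0\le v\le t$. This path obeys Equation (3) with $H$ replaced by $g'(v)H$ and $M$ conjugated. By the equality in (7), its speed $\Delta_L/2$ is

$$\sqrt{(g'Q_H/\hbar)^2+\ell'^2}\le\ell'(v)\sqrt{1+\big(\overline Q_Ht/\hbar\ell(t)\big)^2}\,,$$

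and integration yields (10). When the mean energy is conserved, $\overline Q_H^2$ is bounded in advance by $(e_{\max}-\langle H\rangle)(\langle H\rangle-e_{\min})$, where $e_{\max}$ and $e_{\min}$ are the extreme eigenvalues of $H$ [17].

Finally, the finite-time counterpart of $t/2\tau_F$ is

$$\alpha_F(t)\equiv\arctan\frac{|\langle F\rangle_t-\langle F\rangle_0|}{\Delta_F(t)+\Delta_F(0)}\le\mathcal A(\rho(0),\rho(t))\,,\tag{11}$$

with $0/0$ read as zero. This inequality goes back to References [18,19]. To verify it, take purifications with $\langle\psi_0|\psi_t\rangle=\cos\mathcal A$ and write

$$(\langle F\rangle_0-\langle F\rangle_t)\cos\mathcal A=\langle\psi_0|(F-\langle F\rangle_t)|\psi_t\rangle-\langle\psi_0|(F-\langle F\rangle_0)|\psi_t\rangle\,.$$

The vector $(F-\langle F\rangle_t)\psi_t$ is orthogonal to $\psi_t$, so the first term has modulus at most $\Delta_F(t)\sin\mathcal A$. Likewise, the second has modulus at most $\Delta_F(0)\sin\mathcal A$.

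It remains to bound $\ell(t)$ from the initial state.

## 4. Fastest Rate of Change of the Entropy Uncertainty

The results of this section do not require conditions (4). Consider the reference spectra

$$\left(\cos^2\varphi,\ \frac{\sin^2\varphi}n,\ \dots,\ \frac{\sin^2\varphi}n\right),\qquad0<\varphi\le\frac\pi4\,.$$

The logarithm of the ratio of their two eigenvalues, and their entropy uncertainty, are respectively

$$X(\varphi)=\ln(n\cot^2\varphi)\,,\qquad D(\varphi)=X(\varphi)\sin\varphi\cos\varphi\,,\tag{12}$$

with $D(0)=0$. The function $\Phi$ in (2) is the inverse of $X$, and

$$X'=-2X/D\,,\qquad D'=X\cos2\varphi-2\,.\tag{13}$$

Thus $D'$ decreases strictly from $+\infty$ to $-2$ and has a single zero $\varphi_*$. We write $x_*=X(\varphi_*)$ and $D_*=D(\varphi_*)$. Theorem 8 of Reference [15] states that $\Delta_S\le D_*$ for every spectrum with $N$ entries. Every state of rank at most $N$ therefore has a unique angle $\varphi(\rho)$ such that

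$$D(\varphi(\rho))=\Delta_S\,,\qquad0\le\varphi(\rho)\le\varphi_*\,.\tag{14}$$

Differentiating $\Delta_S^2={\rm Tr}(\rho\ln^2\rho)-\langle S\rangle^2$ at constant rank, we find

$$\frac{{\rm d}\Delta_S^2}{{\rm d}t}={\rm Tr}\Big(W\frac{{\rm d}\rho}{{\rm d}t}\Big)=\frac{\sigma_{WM}}\tau\,,\qquad W=(\Delta S)^2-2\Delta S\,.\tag{15}$$

The Schwarz inequality bounds this rate by $\Delta_W\Delta_M/\tau$. But $\Delta_W$ contains the third and fourth moments of $S$, whose rates contain still higher moments. The hierarchy is closed by the following inequality (proof in Appendix A). *Every state of rank at most $N$ with $\Delta_S>0$ satisfies*

$$\Delta_W\le\Delta_S\,D'(\varphi(\rho))\,,\tag{16}$$

*with equality for the reference spectra with $\varphi\le\varphi_*$.*

Wherever $0<\varphi(\rho)<\varphi_*$, the left side of (15) equals $2DD'\,{\rm d}\varphi/{\rm d}t$. Consequently,

$$\left|\frac{{\rm d}\varphi}{{\rm d}t}\right|\le\frac{\Delta_M}{2\tau}\,,\qquad|\varphi(t_2)-\varphi(t_1)|\le|\ell(t_2)-\ell(t_1)|\,.\tag{17}$$

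The second form holds even if the trajectory touches $\varphi=0$ or $\varphi=\varphi_*$. Indeed, if $\varphi(t_1)\ne\varphi(t_2)$, continuity provides a subinterval at whose ends $\varphi$ takes these two values and inside which it lies strictly between them. It suffices to integrate there.

Relation (17) implies a sharp continuity bound for the entropy uncertainty. *Any two states of an $N$-level system satisfy*

$$|\varphi(\rho)-\varphi(\rho')|\le\mathcal A(\rho,\rho')\,.\tag{18}$$

By continuity it is enough to consider full-rank states, with decreasingly ordered spectra $p$ and $p'$. The great-circle arc from $\sqrt p$ to $\sqrt{p'}$ defines a curve of diagonal states of the form (3) with $H=0$, whose length $\ell$ is $\arccos\sum_j\sqrt{p_jp_j'}$. By von Neumann's trace inequality this is at most $\mathcal A(\rho,\rho')$, and (17) gives (18). Equality holds for reference states with a common leading eigenvector and angles in $[0,\varphi_*]$. For the entropy itself, continuity bounds in the Bures angle are given in References [20,21].

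## 5. Shortest Lifetimes under Simultaneous Unitary and Dissipative Dynamics

We now impose conditions (4) and set $x(t)=X(\varphi(\rho(t)))$. Equivalently, $x$ is the largest root of

$$\frac{x}{2\cosh[(x-\ln n)/2]}=\Delta_S\,.\tag{19}$$

Equations (13) and (17) give $|{\rm d}\ln x/{\rm d}t|\le\Delta_M/\tau\Delta_S\le1/\tau$. Integrating as before, we obtain the finite-time time–entropy relation

$$|t_2-t_1|\ge\tau\left|\ln\frac{x(t_2)}{x(t_1)}\right|.\tag{20}$$

In particular, $\Delta_S$ is either always positive or always zero. In the second case the evolution is unitary, and the functions $\Gamma$ and $\Theta$ below are to be set to zero.

Let $x_0=x(0)$, $\varphi_0=\varphi(\rho(0))$ and $t_*=\tau\ln(x_0/x_*)$. By (20), $x(t)\ge\max\{x_0e^{-t/\tau},x_*\}$, and so

$$\Delta_M(t)\le\Delta_S(t)\le\Gamma(t)\equiv\begin{cases}D\big(\Phi(x_0e^{-t/\tau})\big)\,,&0\le t\le t_*\,,\\ D_*\,,&t\ge t_*\,.\end{cases}\tag{21}$$

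By (13), the time derivative of $\Phi(x_0e^{-t/\tau})$ is $\Gamma(t)/2\tau$ for $t\le t_*$. Therefore

$$\ell(t)\le\Theta(t)\equiv\begin{cases}\Phi(x_0e^{-t/\tau})-\Phi(x_0)\,,&0\le t\le t_*\,,\\ \varphi_*-\varphi_0+D_*(t-t_*)/2\tau\,,&t\ge t_*\,.\end{cases}\tag{22}$$

Substituting into (9)–(11), we reach our main result. *For every solution of Equation (3) that satisfies conditions (4), every observable $F$ and every $t\ge0$,*

$$\boxed{\ \alpha_F^2(t)\le\mathcal A^2(\rho(0),\rho(t))\le\left(\frac{\overline Q_H\,t}\hbar\right)^2+\Theta^2(t)\ }\tag{23}$$

*and, in terms of the initial uncertainties only,*

$$\alpha_F(t)\le\mathcal A(\rho(0),\rho(t))\le\frac{Q_H(0)\,t}\hbar+\Theta(t)\le\frac{\Delta_H(0)\,t}\hbar+\Theta(t)\,.\tag{24}$$

As $t\to0$ we have $\alpha_F/t\to1/2\tau_F$, $\Theta/t\to\Delta_S/2\tau$ and $\overline Q_H\to Q_H\le\Delta_H$, so (23) implies (1). For $\Delta_S(0)=0$, Relation (24) is the integrated Mandelstam–Tamm bound.

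For a projector with occupation probability $p$, the angle $\alpha_F$ equals $|\arccos\sqrt{p(t)}-\arccos\sqrt{p(0)}|$. If the projector commutes with $H$, its statistics are the same in $\rho$ and $\tilde\rho$, so (8) and (11) give

$$\left|\arccos\sqrt{p(t)}-\arccos\sqrt{p(0)}\right|\le\Theta(t)\,.\tag{25}$$

The corresponding bound in Section 6 of Reference [7] has on its right side an integral along the unknown trajectory.

We define the *dissipative lifetime* $t_\eta$ as the first time at which $\mathcal A_D$ reaches a threshold $\eta>0$, with $t_\eta=\infty$ if it never does. From (8) and (22),

$$t_\eta\ge\tau\ln\frac{\ln(n\cot^2\varphi_0)}{\ln\big(n\cot^2(\varphi_0+\eta)\big)}\qquad\text{for }\eta\le\varphi_*-\varphi_0\,.\tag{26}$$

Section 7 shows that this is exactly the shortest lifetime compatible with $N$ and $\Delta_S(0)$. Equation (19) gives $x_0/\ln\Delta_S^{-2}(0)\to1$ as $\Delta_S(0)\to0$. At fixed $N$ and $\eta<\varphi_*$, the shortest lifetime is therefore

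$$\tau\left[\ln\ln\Delta_S^{-2}(0)-\ln\ln(n\cot^2\eta)+o(1)\right].\tag{27}$$

We can compare this with what earlier results yield when combined with (8). The Reeb–Wolf maximum gives $t_\eta\ge2\tau\eta/D_*$, which ignores $\Delta_S(0)$ and is weaker than (26) because $\Gamma<D_*$ for $t<t_*$. The continuity bound of Reference [16] controls $\Delta_S^2$ by the square root of the trace distance. It gives $\Delta_S^2(t)\le\Delta_S^2(0)+c_N\sqrt{\ell(t)}$ with a constant $c_N$, and hence

$$t_\eta\ge2\tau\int_0^\eta\big[\Delta_S^2(0)+c_N\sqrt\ell\,\big]^{-1/2}{\rm d}\ell\,.$$

This stays bounded as $\Delta_S(0)\to0$, whereas (27) diverges. On the other hand, freezing $\Delta_S$ at its initial value in (1) would suggest a lifetime of at least $2\tau\eta/\Delta_S(0)$. Since (27) is attained, that estimate fails by an unbounded factor.

## 6. Steepest-Entropy-Ascent Dynamics. Approach to Equilibrium and Longest Lifetimes

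Let $\mathcal C$ be the real linear span of $I$, $H$ and any further generators of the motion, all of which commute with $H$. The SEA prescription of Reference [7] can be written as

$$\Delta M=S-B\,,\qquad\text{where }B\in\mathcal C\text{ minimizes }\langle(S-B)^2\rangle\,.\tag{28}$$

As in that reference, we assume that the multiples of $I$ are the only elements of $\mathcal C$ with zero variance, which is automatic if $\rho>0$. Then $B$ is unique and continuous. We take from References [4,6,7] that solutions exist for all times.

Condition (4a) follows by comparing $B$ with $\langle S\rangle I$. Condition (4b) holds because $[S,\rho]=0$ and $[B,H]=0$. Thus all the results of Section 5 apply. Minimality also gives $\sigma_{KM}=0$ for all $K\in\mathcal C$, so the mean values $\langle K\rangle$ are conserved and ${\rm d}\langle S\rangle/{\rm d}t=\Delta_M^2/\tau$.

Relaxation under this equation has been analyzed near equilibrium by linearization [5], and for states that commute with $H$ by means of invariant exponential families [22,23]. We now give a global estimate. For the rest of this section, assume that $\rho(0)>0$ and that the elements of $\mathcal C$ commute with one another. Choose $K_0\in\mathcal C$ and $R_0\ge0$ such that

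$$e^{-K_0}\le\rho(0)\le e^{R_0}e^{-K_0}\,.\tag{29}$$

One may always take $K_0=-(\ln p_{\min})I$ and $R_0=\ln(p_{\max}/p_{\min})$, in terms of the extreme eigenvalues of $\rho(0)$.

Regard $B(t)$ along the given trajectory as a prescribed function of time. Then $\rho$ solves

$$\tau\frac{{\rm d}Y}{{\rm d}t}=f_t(Y)\equiv-\frac{i\tau}\hbar[H,Y]-Y\ln Y-\tfrac12\{B(t),Y\}\,.\tag{30}$$

Let $K(t)\in\mathcal C$ solve $\tau\,{\rm d}K/{\rm d}t=B-K$ with $K(0)=K_0$, and put $R(t)=R_0e^{-t/\tau}$. Since $\mathcal C$ is commutative, both $e^{-K(t)}$ and $e^{R(t)}e^{-K(t)}$ solve (30). Appendix B shows that Equation (30) preserves the operator order, and so

$$e^{-K(t)}\le\rho(t)\le e^{R(t)}e^{-K(t)}\qquad\text{for all }t\ge0\,.\tag{31}$$

These inequalities control both terms of (7):

$$\Delta_M\le R(t)/2\,,\qquad Q_H\le\Delta_H\tanh[R(t)/2]\,.\tag{32}$$

For the first bound, operator monotonicity of the logarithm gives $0\le K-S\le RI$. Hence $\|S-K+RI/2\|\le R/2$, and we apply the minimality in (28).

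For the second, suppose $Q_H>0$ and let $Z=\Delta H/\Delta_H+iL_H/Q_H$. The definition of $L_H$ gives $\langle i[H,L_H]\rangle=2Q_H^2$, so that

$$\langle Z^\dagger Z\rangle=2+2Q_H/\Delta_H\,,\qquad\langle ZZ^\dagger\rangle=2-2Q_H/\Delta_H\,.$$

Because $[K,H]=0$, we have ${\rm Tr}(e^{-K}Z^\dagger Z)={\rm Tr}(e^{-K}ZZ^\dagger)$. Then (31) implies $\langle Z^\dagger Z\rangle\le e^R\langle ZZ^\dagger\rangle$, which is the claim. For $K\propto I$, this static step amounts to the refined Robertson relation of Reference [24].

Inserting (21) and (32) into (7), we obtain for all $t\ge0$

$$\left(\frac{2\tau_F\Delta_H}\hbar\right)^2\tanh^2\frac{R(t)}2+\left(\frac{\tau_F}\tau\right)^2\min\left\{\Gamma(t),\frac{R(t)}2\right\}^2\ge1\,.\tag{33}$$

At $t=0$ this is already sharper than (1). Unlike (7), it also shows in advance that all the rates $1/\tau_F$ decay exponentially.

Next, let $\rho_{\rm e}$ be the Gibbs state, that is, the unique state of largest entropy $S_{\rm e}$ with the conserved mean values. By uniqueness it commutes with $H$. Klein's inequality and (31) give

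$$S_{\rm e}-\langle S\rangle\le{\rm Tr}[(\rho-\rho_{\rm e})(\ln\rho+K)]\le R(t)\,.$$

The state $\tilde\rho(t)$ has the same entropy and conserved mean values as $\rho(t)$, so by compactness it tends to $\rho_{\rm e}$. Integrating $\Delta_M/2\tau$ and $\Delta_M^2/\tau$ from $t$ to infinity with the help of (32), we conclude that

$$\mathcal A(\rho(t),\rho_{\rm e})\le\frac{R_0}4\,e^{-t/\tau}\,,\qquad S_{\rm e}-\langle S\rangle_t\le\frac{R_0^2}8\,e^{-2t/\tau}\,.\tag{34}$$

The rates and the numerical constants depend neither on the Hamiltonian nor on the dimension.

With $\mathcal A_{\rm e}=\mathcal A(\rho(0),\rho_{\rm e})$, the triangle inequality gives $\mathcal A_D(t)\ge\mathcal A_{\rm e}-R(t)/4$. Hence

$$t_\eta\le\tau\ln\frac{\ln(p_{\max}/p_{\min})}{4(\mathcal A_{\rm e}-\eta)}\qquad\text{for }\eta<\mathcal A_{\rm e}\,.\tag{35}$$

In summary, fix $N$ and $\eta>0$ and consider any family of initial states with $\Delta_S(0)\to0$. Suppose that $\mathcal A_{\rm e}-\eta$ stays above a positive constant and that $p_{\min}$ stays above a fixed power of $\Delta_S(0)$. Since $t_\eta$ is nondecreasing in $\eta$, Relations (27) and (35) together give

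$$t_\eta=\tau\left[\ln\ln\frac1{\Delta_S(0)}+O(1)\right].\tag{36}$$

The doubly logarithmic law thus holds for all such families, and not only for the fastest trajectories.

## 7. Example. Exact Relaxation of an $N$-Level Qudit and Optimality of the Bounds

Let the dimension be $N$, let $\mathcal C$ be spanned by $I$ and $H$, and choose a unit vector $\psi$ with $\langle\psi|H|\psi\rangle={\rm Tr}(H)/N$. With $P_t=U_t|\psi\rangle\langle\psi|U_t^\dagger$, consider

$$\rho(t)=\frac{P_t+e^{-\xi}(I-P_t)}{1+ne^{-\xi}}\,,\qquad\xi=x_0e^{-t/\tau}\,,\qquad x_0\ge x_*\,.\tag{37}$$

The mean energy per level is the same in the two eigenspaces of $\rho$. Therefore $\sigma_{SH}=0$, and (28) gives $\Delta M=\Delta S$. Equation (3) reduces to $\tau\,{\rm d}\xi/{\rm d}t=-\xi$, so (37) is an exact SEA trajectory. By the choice of $x_0$, its initial entropy uncertainty takes any value in $(0,D_*]$.

First let $\psi$ be an eigenvector of $H$. This is possible for every $N$ with $H=0$, and for $N\ge3$ also with a nontrivial Hamiltonian. Then $Q_H=0$, and for $F=P_0$ and $0\le t\le t_*$,

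$$\Delta_M=\Delta_S=\Gamma(t)\,,\qquad\alpha_F(t)=\mathcal A(\rho(0),\rho(t))=\mathcal A_D(t)=\Theta(t)\,.$$

Equality holds in (20)–(23), (25) and (26), and also throughout (24) if $H=0$. *For no $N$, no $\Delta_S(0)$ and no $t\le t_*$ can $\Theta(t)$ be replaced by a smaller number.*

The same trajectories show that the dependence on $N$ is unavoidable. Fix $\Delta_S(0)>0$ and $\eta<\pi/4$, and let $N\to\infty$. Equations (12) and (13) give $\varphi_0\to0$ and $\varphi_*\to\pi/4$, so (26) eventually applies. By (19),

$$\ln n\le X(\varphi_0+\eta)\le x_0\le\ln n+2\ln[x_0/\Delta_S(0)]\,.$$

Hence $x_0/X(\varphi_0+\eta)\to1$ and $t_\eta\to0$. A small but nonzero entropy uncertainty guarantees no lifetime unless the number of occupied levels is limited.

Next take a qubit with nondegenerate $H$, and let $\psi$ be an equal superposition of its eigenvectors. The state (37) now precesses while it relaxes. We may take $R(t)=\xi$, and we find

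$$Q_H=\Delta_H\tanh\frac\xi2\,,\qquad\Delta_M=\frac\xi{2\cosh(\xi/2)}\,,\qquad\mathcal A(\rho,\rho_{\rm e})=\frac\pi4-\arctan e^{-\xi/2}\,.$$

Relation (33) is then an equality for $F=L$ at every $t\le t_*$, with both terms nonzero. As $t\to\infty$, the ratios $\Delta_M/R$, $\mathcal A(\rho,\rho_{\rm e})/R$ and $(S_{\rm e}-\langle S\rangle)/R^2$ tend to $1/2$, $1/4$ and $1/8$. The constants and rates in (32) and (34) are therefore optimal.

## 8. Conclusions

The time–energy and time–entropy relation (1) is the short-time limit of the finite-time relation (23), whose dissipative term depends only on the initial entropy uncertainty and the number of levels. Inequality (16) plays the role that the conservation of $\Delta_H$ plays in unitary dynamics. It shows that a small $\Delta_S$ does prolong the life of a state, but only doubly logarithmically, and the global relaxation bound (34) shows that this law also holds from above. Inequalities (16) and (18) are statements about states alone, so they can be used with any model of dissipation.

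We have proved optimality of $\Theta(t)$ only for $t\le t_*$, a range that covers every threshold $\eta<\pi/4$ when $N$ is large. Relations (23) and (24) remain valid at later times and when both of their terms are nonzero, but we do not claim that they are attained there. The locally steepest-entropy-ascent equation for composite systems has not been treated.

## Appendix A. Proof of the Moment Inequality (16)

We construct a function of $\Delta_S$ and $\Delta_W$ that is constant on the reference spectra, and show that it has no larger maximum. The strategy resembles the maximum-principle proofs of gradient bounds for elliptic equations [25].

Let $p$ be a probability vector with $N$ entries. On its support put $s_j=-\ln p_j-\langle S\rangle$, and let brackets denote averages with weights $p_j$. Define

$$V=\langle s^2\rangle>0\,,\qquad w=s^2-2s-V\,,\qquad\lambda=\sqrt{\langle w^2\rangle/V}=\Delta_W/\Delta_S\,.$$

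Let $a,b>0$ be determined by $ab=V$ and $b-a=\lambda+2$, and set

$$y=a+b=\sqrt{(\lambda+2)^2+4V}\,,\qquad\nu(V,\lambda)=\frac ab\,e^{y}\,.\tag{A1}$$

Differentiation gives

$$\frac{\partial\ln\nu}{\partial\lambda}=\frac\lambda y\,,\qquad\frac{\partial\ln\nu}{\partial V}=\frac{\lambda+2+2V}{Vy}\,,\tag{A2}$$

so $\nu$ is strictly increasing in $V>0$ and in $\lambda\ge0$. For $0<\varphi\le\varphi_*$, the arguments $V=D^2(\varphi)$ and $\lambda=D'(\varphi)$ correspond to $a=X\sin^2\varphi$ and $b=X\cos^2\varphi$, for which $\nu=n$. Inequality (16) is therefore equivalent to

$$\nu(V,\lambda)\le n\,.\tag{A3}$$

Introduce $q=w-\lambda s=(s+a)(s-b)$ and $T=-\langle qs\rangle$. From $\langle s\rangle=\langle q\rangle=0$, $\langle w^2\rangle=\lambda^2V$ and $s^2=q+(\lambda+2)s+V$ we obtain

$$\langle q^2\rangle=2\lambda T\,,\quad\langle qs^2\rangle=(\lambda-2)T\,,\quad\langle s^3\rangle=(\lambda+2)V-T\,,\quad\langle ws\rangle=\lambda V-T\,.\tag{A4}$$

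**Spectra with $q=0$.** If $q$ vanishes on the support, then $s$ takes the values $-a$ and $b$, with total weights $b/y$ and $a/y$. Let $N_a$ and $N_b$ be their multiplicities. The ratio of the two eigenvalues is $(b/N_a)/(a/N_b)=e^y$. Hence $\nu=N_b/N_a\le n$. The reference spectra with $\varphi\le\varphi_*$ have $w=D's$, so they are of this type with $N_a=1$ and $N_b=n$. This proves the equality statement in (16).

**Spectra with $q\neq0$.** Now (A4) implies $\lambda>0$ and $T>0$. The Schwarz inequality $T^2\le\langle q^2\rangle V$ gives

$$0<T/V\le2\lambda\,.\tag{A5}$$

Deform $p_j$ to $p_j(1+\epsilon w_j)$. For small $\epsilon$ this preserves normalization and support. Writing $\delta$ for the derivative at $\epsilon=0$, we have $\delta s_j=-w_j-\langle ws\rangle$, and therefore

$$\delta V=\lambda^2V\,,\qquad\delta\langle w^2\rangle=\langle w^2(w-4s+4)\rangle-4\langle ws\rangle^2\,.\tag{A6}$$

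Substitution of $w=q+\lambda s$ gives the identity

$$\begin{aligned}w^2(w-4s+4)={}&q^2\left[(s+\lambda-3)^2-(\lambda-3)^2+4-V\right]\\&+q\left[(3\lambda^2-8\lambda)s^2+8\lambda s\right]+\lambda^2\left[(\lambda-4)s^3+4s^2\right].\end{aligned}$$

By (A4), the second line has mean $2\lambda T(\lambda^2-5\lambda+4)+\lambda^2V(\lambda^2-2\lambda-4)$. With $h=q\,(s+\lambda-3)$, it follows that

$$\delta\langle w^2\rangle=\lambda^2V(\lambda^2-2\lambda-4-4V)+E\,,\qquad E=\langle h^2\rangle+2\lambda T(\lambda-1+3V)-4T^2\,.\tag{A7}$$

On the other hand, $\delta\langle w^2\rangle=\delta(\lambda^2V)=2\lambda V\delta\lambda+\lambda^4V$. Comparing the two expressions, we find $\lambda\,\delta\lambda=-\lambda^2(\lambda+2+2V)+E/2V$. When this and $\delta V$ are inserted into (A2), all terms but one cancel:

$$\delta\ln\nu=\frac E{2Vy}\,.\tag{A8}$$

To find the sign of $E$, note from (A4) that $\langle h\rangle=-T$ and $\langle hs\rangle=T$. Bessel's inequality for the orthonormal pair $1$, $s/\sqrt V$ gives $\langle h^2\rangle\ge T^2(1+1/V)$. Thus

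$$E\ge T\left[2\lambda^2+(3V-1)(2\lambda-T/V)\right].\tag{A9}$$

By (A5), the bracket is positive if $V\ge1/3$, and it exceeds $2\lambda(\lambda-1)$ if $V<1/3$. Hence $E>0$ whenever $V\ge1/3$ or $\lambda\ge1$.

In the remaining region, monotonicity gives $\nu<\nu(1/3,1)$. At that point $b>3$, so $a/b=V/b^2<1/27$, while $y=\sqrt{31/3}<3.25<\ln27$. Thus $\nu(1/3,1)<1$. We have shown that

$$q\ne0\ \text{ and }\ \nu\ge1\qquad\Longrightarrow\qquad\delta V>0\ \text{ and }\ \delta\nu>0\,.\tag{A10}$$

**Conclusion of the proof.** Suppose that some spectrum, with variance $V_1>0$, violates (A3). The quantities $V$ and $\langle w^2\rangle$ are polynomials in the sums $\sum_jp_j\ln^kp_j$, $k\le4$, and so are continuous on the closed probability simplex. Hence $\nu$ attains a maximum on the compact set where $V\ge V_1$.

At a maximizer we have $\nu>n\ge1$, which excludes $q=0$. By (A10), a small deformation with $\epsilon>0$ stays in the set and increases $\nu$. This contradiction proves (A3), and hence (16).

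## Appendix B. Why Equation (30) Preserves the Operator Order

We use the classical comparison argument for quasimonotone differential equations [26]. Its connection with contraction in the metrics of a cone is developed in Reference [27].

Let $Y_1(t)$ and $Y_2(t)$ be positive definite solutions of (30) with $Y_1(0)\le Y_2(0)$. For $\epsilon>0$, the operator $Y_\epsilon=e^\epsilon Y_2$ satisfies

$$\tau\frac{{\rm d}Y_\epsilon}{{\rm d}t}=f_t(Y_\epsilon)+\epsilon Y_\epsilon\,,\qquad Y_\epsilon(0)>Y_1(0)\,.$$

Suppose that $Y_\epsilon-Y_1$ first becomes singular at a time $t_1>0$, with null vector $v$. Then $\langle v|(Y_\epsilon-Y_1)|v\rangle$ is positive before $t_1$ and zero at $t_1$, so its derivative there is not positive.

Since $(Y_\epsilon-Y_1)v=0$, the commutator and anticommutator in (30) do not contribute to this derivative. For the logarithmic term we use

$$Y\ln Y=\int_0^\infty\left[\frac Y{1+r}-I+r\,(Y+rI)^{-1}\right]{\rm d}r\,.$$

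The terms linear in $Y$ cancel for the same reason, and at $t_1$ we are left with

$$\tau\frac{\rm d}{{\rm d}t}\langle v|(Y_\epsilon-Y_1)|v\rangle=\int_0^\infty r\,\langle v|\left[(Y_1+rI)^{-1}-(Y_\epsilon+rI)^{-1}\right]|v\rangle\,{\rm d}r+\epsilon\langle v|Y_\epsilon|v\rangle\,.$$

The integrand is nonnegative, because $Y_1\le Y_\epsilon$ at $t_1$ and inversion reverses the order. The last term is positive, which is a contradiction. Hence $Y_1<Y_\epsilon$ for all $t\ge0$, and letting $\epsilon\to0$ gives $Y_1\le Y_2$. Applied to the pairs $(e^{-K},\rho)$ and $(\rho,e^Re^{-K})$, this proves (31).

## References

1. L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).
2. K. Bhattacharyya, J. Phys. A **16**, 2993 (1983).
3. A. Uhlmann, Phys. Lett. A **161**, 329 (1992).
4. G. P. Beretta, E. P. Gyftopoulos, J. L. Park and G. N. Hatsopoulos, Nuovo Cimento B **82**, 169 (1984).
5. S. Gheorghiu-Svirschevski, Phys. Rev. A **63**, 022105 (2001).
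6. G. P. Beretta, Rep. Math. Phys. **64**, 139 (2009).
7. G. P. Beretta, Entropy **21**, 679 (2019); arXiv:1911.07735.
8. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
9. S. B. Nicholson, L. P. García-Pintos, A. del Campo and J. R. Green, Nat. Phys. **16**, 1211 (2020).
10. L. P. García-Pintos, S. B. Nicholson, J. R. Green, A. del Campo and A. V. Gorshkov, Phys. Rev. X **12**, 011038 (2022).
11. J. Bringewatt et al., "Generalized geometric speed limits for quantum observables," arXiv:2409.04544.
12. R. Hamazaki, "Speed limits to fluctuation dynamics," Commun. Phys. **7** (2024).
13. M. M. Taddei, B. M. Escher, L. Davidovich and R. L. de Matos Filho, Phys. Rev. Lett. **110**, 050402 (2013).
14. B. Yadin, S. Imai and O. Gühne, "Quantum speed limit for states and observables of perturbed open systems," arXiv:2307.09118.
15. D. Reeb and M. M. Wolf, IEEE Trans. Inf. Theory **61**, 1458 (2015); arXiv:1304.0036.
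16. P. Boes, N. H. Y. Ng and H. Wilming, PRX Quantum **3**, 010325 (2022); arXiv:2009.08391.
17. R. Bhatia and C. Davis, Amer. Math. Monthly **107**, 353 (2000).
18. T. Nishiyama, "A tight lower bound for the Hellinger distance with given means and variances," arXiv:2010.13548.
19. Y. Hasegawa, Phys. Rev. Lett. **127**, 240602 (2021).
20. P. Sekatski et al., Quantum **5**, 444 (2021); arXiv:2009.01784.
21. M. S. Tan and E. Y.-Z. Tan, "Fully quantum fidelity-based entropic continuity bounds," arXiv:2610.25299.
22. G. Li and M. R. von Spakovsky, Phys. Rev. E **93**, 012137 (2016).
23. G. P. Beretta, R. K. Ray and M. R. von Spakovsky, "Evolution of hypoequilibrium states in steepest entropy ascent models for nonequilibrium quantum thermodynamics," arXiv:2605.26644.
24. G. Kimura et al., "Tight generalization of Robertson-type uncertainty relations," arXiv preprint (2025).
25. L. Modica, Comm. Pure Appl. Math. **38**, 679 (1985).
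26. P. Volkmann, Math. Z. **127**, 157 (1972).
27. S. Gaubert and Z. Qu, J. Differential Equations **256**, 2902 (2014).
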